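\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title[Normal differential operators and multiple structures]{Normal differential operators and deformations of multiple structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\let\le=\leqslant
\let\ge=\geqslant
\def\Dd{\mathcal{D}}
\def\Hh{\mathcal{H}}
\def\Oo{\mathcal{O}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\bH{\mathbf{H}}
\def\one{\mathbf{1}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fx{\mathfrak{x}}
\def\on{\text{\rm\ on }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{abstract}
Burchard and Clemens showed that the formal deformations of a submanifold $Y$
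correspond to the families of normal differential operators which are almost
multiplicative. For quasi-projective families in characteristic zero we remove
both the smoothness of $Y$ and the multiplicativity. A family of operators comes,
to each finite order and up to a positive integer factor, from a flat family of
subschemes with support $Y$ if and only if it lifts to a closed class in absolute
differentials.
\end{abstract}

\maketitle

\section{Introduction and Motivation}\label{sec.intro}

The purpose of this paper is to decide which normal differential operators come
from geometry. Let $Z/Z'$ be a smooth family over a smooth base, and let $Y$ be a
submanifold of codimension $c$ in the central fiber $Z_0$. A deformation $W$ of $Y$
acts on relative differential forms by restriction. The Taylor coefficients of this
action are differential operators normal to $Y$, and together they make up the
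fundamental class
\begin{equation*}
[W]\in H^0\bigl(\Hh^c_Y(\Omega^c_{Z/Z'})\bigr),\qquad \partial[W]=0 .
\end{equation*}
The main theorem of Burchard and Clemens \cite[Theorem 9.3]{BC} says that
$W\mapsto[W]$ is a bijection from the formal deformations of $Y$ onto the
{\em almost multiplicative\/} closed sections. These are the sections obtained
locally by transporting $[Y]$ along a foliation transverse to the fibers.

Almost multiplicativity is a non-linear condition, it is adapted to smooth $Y$, and
it excludes most sections. Some of the excluded sections are geometric all the same.
The logarithmic transform of \cite[\S10]{BC} contains a rigid curve $Y$ with a global
operator of second order, and this operator records the motion of the double fiber
$2Y$. One should therefore ask which sections have the form $[W]/m$, where $W$ is a
flat family whose central fiber is a multiple structure on $Y$.

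There is one evident necessary condition. The class of a flat family is already
defined, and closed, in differentials over $\QQ$. Call a section {\em absolute\/} if
it has such a closed lifting, extending the one on the central fiber. This condition
is linear. Our main result, Theorem~\ref{thm.main}, is that no other condition is
needed:

\begin{quote}\em
Let $Z/Z'$ be quasi-projective, in characteristic zero, and let $Y$ be the support
of an arbitrary effective cycle of codimension $c$ in $Z_0$. A formal closed section
$\gamma$ extending the class of that cycle is absolute to every order if and only if,
to every order, a positive multiple of $\gamma$ is the class of a flat family of
closed subschemes with support $Y$.
\end{quote}

\noindent No assumption is made on the singularities or the normal sheaf of $Y$, and
no auxiliary components are added. The original correspondence is the case of
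multiplicity one, which we extend to all reduced $Y$ in Theorem~\ref{thm.one}.

The examples of \S\ref{sec.cor} show that the qualifications in the statement are
needed. The multiple must in general grow with the order. Absoluteness is not
automatic, and it depends on the field of definition: for each complex elliptic curve
$E$ we write down an operator on $E\times\mathbb A^2$ which comes from flat families
exactly when $j(E)$ is an algebraic number.

The proof has two parts. In \S\ref{sec.lift} we pass from an absolute operator to a
perfect complex supported on $Y$, by a known method. In
\S\S\ref{sec.local}--\ref{sec.global} we pass from the complex to a flat subscheme
with the same support. This second part, Theorem~\ref{thm.eff}, is the main new
ingredient, and it holds over any Artinian base of characteristic zero. It uses an
ample line bundle, so we do not treat the general complex-analytic families allowed
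in \cite{BC}. The subschemes it produces may have embedded components. As in the proof
of \cite[Theorem 9.3]{BC}, we start from a single $Y$ rather than from a family.

\section{Relation to the Theory of Cycles}\label{sec.earlier}

Three lines of earlier work bear on our question.

The first describes families of cycles by their fundamental classes. It goes back to
Barlet \cite{Ba} and, over non-reduced bases, to Ang\'eniol \cite{A}. Rydh \cite{R}
proved that in characteristic zero the Hilbert--Chow morphism is an isomorphism over
normal subschemes. This is the strongest previous result known to us which recovers
flat subschemes from their cycles, and Theorem~\ref{thm.one} is an elementary
statement in the same circle of ideas. For non-normal or multiple cycles these
theories admit families which are not flat, as does Koll\'ar's theory of K-flatness
\cite{K}. They do not say which classes come from flat families.

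The second is semiregularity, due to Bloch \cite{Bl} and developed by
Buchweitz--Flenner \cite{BF} and Pridham \cite{P}, among others. It produces flat
deformations from a linear condition on a cohomology class, under the hypothesis
that the semiregularity map is injective. We need no such hypothesis. In exchange we
use cohomology with supports, and we allow the scheme structure on $Y$ to vary.

The third deforms classes in $K$-theory. Green and Griffiths \cite{GG} showed that
absolute differentials govern the infinitesimal theory of cycles, and they proposed
removing obstructions by adding and subtracting auxiliary cycles. Their program was
put in $K$-theoretic form in \cite{DHY} and \cite{Y}. Bloch--Esnault--Kerz \cite{BEK}
and Morrow \cite{M} used cyclic homology to lift classes in $K_0$ to all finite
orders. Our \S\ref{sec.lift} is Morrow's argument carried out with supports. What
these methods produce is a virtual object. The problem left for us is to make it
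effective without leaving $Y$. In a non-constant family it is not clear at the outset
that even one non-zero flat sheaf is supported on $Y$.

Several devices in the solution are borrowed. Thomason's extension theorem was used
to construct modules with prescribed classes by Roberts and Srinivas \cite{RS}.
Lemma~\ref{lem.approx} is an approximation argument in the manner of Auslander and
Buchweitz \cite{AB}. The ideals in Lemma~\ref{lem.local} are modeled on the basic
double links of Lazarsfeld and Rao \cite{LR}. The Appendix uses the differencing trick
familiar from the ``easier'' Waring problem.

\section{Review of $K$-theory with supports}\label{sec.K}

Throughout, $k$ is a field of characteristic zero and $A$ is an Artinian local
$k$-algebra with residue field $k$. Schemes are noetherian, separated and of finite
dimension. The word {\em flat\/} will always mean flat over the Artinian base.

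An $A$-module of finite Tor-dimension is flat. So if two terms of a short exact
sequence are flat, the third is too. Let $X$ be flat over $A$ with regular closed
fiber $X_0$. A bounded complex with coherent cohomology on $X$ is perfect if and only
if it has finite Tor-dimension over $A$. In particular {\em a coherent sheaf on $X$ is
perfect if and only if it is flat.}

For $T\subseteq X$ closed, let $K(X\on T)$ be the non-connective $K$-theory spectrum
of the perfect complexes which are acyclic off $T$.

\begin{thm}[{\cite[5.2.2, 7.1, 7.2, 7.4, 8.1]{TT}}]\label{thm.TT}
Put $U=X-T$.
\begin{enumerate}
\item[i)] $K(X\on T)\to K(X)\to K(U)$ is a fiber sequence, and $K$ satisfies
Mayer--Vietoris for open covers.
\item[ii)] A perfect complex on $U$ is isomorphic to the restriction of one on $X$ if
and only if its class lies in the image of $K_0(X)$.
\item[iii)] $K(X\on T)$ is unchanged on replacing $X$ by a neighborhood of $T$ or, in
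the affine case, by the completion along $T$. It takes filtered limits of schemes
with affine transition maps to colimits.
\end{enumerate}
\end{thm}

If $\eta$ is a generic point of $T$, a class $\xi\in K_0(X\on T)$ has a germ
\begin{equation*}
\xi_\eta\in G_\eta:=K_0(\Oo_{X,\eta}\on\eta).
\end{equation*}
Derived restriction to $X_0$, followed by the alternating sum of the lengths of the
cohomology modules, defines $\ell:G_\eta\to\ZZ$.

\begin{dfn}
The class $\xi$ is positive if $\ell(\xi_\eta)>0$ at every generic point $\eta$ of $T$.
\end{dfn}

We take Hochschild, cyclic, negative cyclic and periodic homology
($HH$, $HC$, $HN$, $HP$) over $\QQ$, and extend them to schemes by Zariski descent.
The versions with supports are defined as homotopy fibers. See \cite{L} for the basic
facts.

\begin{thm}[\cite{Go}, \cite{CW}]\label{thm.Go}
For a nilpotent ideal $I$ in a $\QQ$-algebra $B$, the relative theory $HP(B,I)$
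vanishes, and the Chern character gives natural equivalences
\begin{equation*}
K(B,I)\simeq HN(B,I)\simeq HC(B,I)[1].
\end{equation*}
\end{thm}

Let $C(B)$ be the Hochschild mixed complex of a commutative $\QQ$-algebra. The formula
$b_0\otimes\dots\otimes b_j\mapsto b_0\,db_1\cdots db_j/j!$ defines a surjection of
mixed complexes
\begin{equation}\label{eq.hkr}
C(B)\longrightarrow(\Omega^\bullet_{B/\QQ},0,d).
\end{equation}
By the Hochschild--Kostant--Rosenberg theorem it is a quasi-isomorphism if $B$ is
smooth over $k$, since such a $B$ is a filtered colimit of smooth $\QQ$-algebras. In
general (\ref{eq.hkr}) gives a natural map
\begin{equation*}
\ch:K(X)\longrightarrow HN(X)\longrightarrow
\bH(X):=\prod\nolimits_p R\Gamma\bigl(X,\Omega^{\ge p}_{X/\QQ}\bigr)[2p].
\end{equation*}
Its components in degree zero, with supports, are
\begin{equation*}
\ch_p:K_0(X\on T)\longrightarrow\HH^{2p}_T\bigl(X,\Omega^{\ge p}_{X/\QQ}\bigr).
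\end{equation*}

\begin{thm}[{\cite[Th\'eor\`eme 4]{S}, \cite{GS}, \cite{CHW}}]\label{thm.Adams}
Let $X$ be smooth and quasi-projective of dimension $n$ over $k$, and let $T$ have
codimension $c$. The Adams operation $\psi^2$ on $K_0(X\on T)$ is diagonalizable after
tensoring with $\QQ$, with eigenvalues among $2^c,\dots,2^n$. Moreover
$\ch_p\circ\,\psi^2=2^p\ch_p$.
\end{thm}

We recall why supports are permitted in the last identity. A class with supports is
represented by a pointed map from $X/(X-T)$ to the simplicial sheaf $BGL_r^+$, for
large $r$. Both sides of the identity are pulled back from
$\HH^{2p}(BGL_{r,\QQ},\Omega^{\ge p})$. This group consists of the symmetric
polynomials of degree $p$ in the Chern roots, and there the identity is the splitting
principle.

\section{The sheaf of absolute normal differential operators}\label{sec.ndo}

\subsection{Definition of $\Dd_N$ and $\tilde\Dd_N$}\label{sec.setup}

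Let $t=(t_1,\dots,t_\nu)$ and $A_N=k[t]/(t)^{N+1}$. We fix smooth quasi-projective
$A_N$-schemes $Z_N$ of relative dimension $n$, for $N\ge0$, with
$Z_{N+1}\otimes A_N=Z_N$. The infinitesimal neighborhoods of a fiber of a smooth
quasi-projective family $Z/Z'$ over a smooth base are an example. We also fix a cycle
\begin{equation*}
\alpha=\sum a_iY_i,\qquad a_i>0,
\end{equation*}
of pure codimension $c\ge1$ on $Z_0$, with support $Y$. Define
\begin{eqnarray*}
\Dd_N&=&\ker\bigl(\partial:\Hh^c_Y(\Omega^c_{Z_N/A_N})\to\Hh^c_Y(\Omega^{c+1}_{Z_N/A_N})\bigr),\\
\tilde\Dd_N&=&\ker\bigl(d:\Hh^c_Y(\Omega^c_{Z_N/\QQ})\to\Hh^c_Y(\Omega^{c+1}_{Z_N/\QQ})\bigr).
\end{eqnarray*}
There is a natural map $\tilde\Dd_N\to\Dd_N$.

By smoothness, over an affine open set $\Spec B$ of $Z_0$ the schemes $Z_N$ are
compatibly isomorphic to $\Spec B[t]/(t)^{N+1}$. So each sheaf of forms above is
locally a free $\Oo_{Z_0}$-module, possibly of infinite rank. Its local cohomology
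along a closed set therefore vanishes in degrees below the codimension. It follows
that
\begin{equation}\label{eq.hyper}
H^0(\tilde\Dd_N)=\HH^{2c}_Y\bigl(Z_N,\Omega^{\ge c}_{Z_N/\QQ}\bigr).
\end{equation}
It also follows that {\em a section of any of these sheaves $\Hh^c_Y$ is determined by
its germs at the generic points of $Y$.} Finally, contraction with the Euler field
$\sum t_i\,\partial/\partial t_i$ shows that the complex
\begin{equation}\label{eq.J}
J_N^\bullet=\ker\bigl(\Omega^\bullet_{Z_N/\QQ}\to\Omega^\bullet_{Z_0/\QQ}\bigr)
\end{equation}
is acyclic on affine open sets.

\subsection{The operator associated to a flat family}\label{sec.class}

Let $W\subseteq Z_N$ be a flat closed subscheme supported in $Y$. Its absolute
fundamental class is $\ch_c(\Oo_W)\in H^0(\tilde\Dd_N)$. We write $[W]$ for the image
of this class in $H^0(\Dd_N)$. Where $W$ is cut out by $c$ equations $f_1,\dots,f_c$,
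both classes are given, with the usual choice of sign, by the symbol
\begin{equation}\label{eq.symbol}
\frac{df_1\wedge\dots\wedge df_c}{f_1\cdots f_c}.
\end{equation}
On the central fiber put
\begin{equation*}
\tilde\rho=\sum a_i\ch_c(\Oo_{Y_i}),\qquad \rho=\sum a_i[Y_i].
\end{equation*}
By d\'evissage, the germ at $\eta$ of $\ch_c(b)$, for $b\in K_0(Z_0\on Y)$, is
$\ell(b_\eta)$ times the symbol of a regular system of parameters. This symbol is
non-zero in $\Dd_0$. So $[W]$ restricts to $m\rho$ if and only if the closed fiber of
$W$ has cycle $m\alpha$, and in that case $\ch_c(\Oo_W)$ restricts to $m\tilde\rho$.

\begin{dfn}\label{dfn.abs}
A formal operator of type $\alpha$ is a compatible sequence
$\gamma_N\in H^0(\Dd_N)$ with $\gamma_0=\rho$. A section of $\Dd_N$ is absolute if it
is the image of a global section of $\tilde\Dd_N$ which restricts to $\tilde\rho$ on
$Z_0$.
\end{dfn}

\subsection{Comparison of notation}

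For smooth $Y$, the sheaf $\Dd^{Z/Z'}_{Y/\{0\}}$ of \cite{BC} is local cohomology on
the total space. In our terms it is $\varinjlim\Dd_N\otimes_{A_N}A_N^*$, where $A_N^*$
is the $k$-dual of $A_N$. The differential operators at the origin of $Z'$ form
$\varinjlim A_N^*$. Since $\Dd_N$ is flat, the formula $\varphi(u)=\gamma_N\otimes u$
identifies formal operators with the $k[t]$-linear morphisms
\begin{equation*}
\varphi:\varinjlim A_N^*\longrightarrow H^0\bigl(\Dd^{Z/Z'}_{Y/\{0\}}\bigr),
\qquad\varphi(1)=\rho .
\end{equation*}
For smooth $W$, the residue against (\ref{eq.symbol}) is restriction of forms to $W$.
So $[W]$ corresponds to the almost multiplicative morphism which \cite{BC} attaches
to $W$.

\section{Perfect complexes associated to operators}\label{sec.lift}

\begin{lem}\label{lem.pro}
For each $N$ there is an $N'\ge N$ with the following property. If
$b\in K_0(Z_0\on Y)$ and $g\in\pi_0\bH(Z_{N'}\on Y)$ satisfy $\ch(b)=g|_{Z_0}$, then
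there is a $\xi\in K_0(Z_N\on Y)$ with $\xi|_{Z_0}=b$ and $\ch(\xi)=g|_{Z_N}$.
\end{lem}

\textbf{Proof:} For $U\subseteq Z_0$ open, let $U_N\subseteq Z_N$ be the corresponding
open subscheme. Let $F_N(U)$ be the homotopy fiber of the map
\begin{equation}\label{eq.pullback}
K(U_N)\longrightarrow K(U_0)\times_{\bH(U_0)}\bH(U_N)
\end{equation}
to the homotopy pullback. We claim that each tower $\{\pi_jF_N(U)\}_N$ is pro-zero.

Suppose first that $U=\Spec B$. Let $M_N$ be the kernel of (\ref{eq.hkr}) for the ring
$B[t]/(t)^{N+1}$. Since $M_0$ is acyclic, Theorem~\ref{thm.Go} gives
$F_N(U)\simeq HN(M_N)$. The same theorem and the acyclicity of (\ref{eq.J}) give
$HP(M_N)=0$. Hence
\begin{equation*}
F_N(U)\simeq HC(M_N)[1].
\end{equation*}
Grade everything by the total degree in $t$, which we call the weight. In weights
$\le N'$ the complex $M_{N'}$ agrees with the kernel of (\ref{eq.hkr}) for $B[t]$,
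which is acyclic. So $HC_j(M_{N'})$ has only weights $>N'$. On the other hand a
Hochschild chain of degree $\le j$ of $B[t]/(t)^{N+1}$ has weights $\le(j+1)N$. Thus
$HC_j(M_{N'})\to HC_j(M_N)$ is zero for $N'\ge(j+1)N$. This proves the claim for affine
$U$, and Mayer--Vietoris gives it for all $U$.

Taking $U=Z_0$ and $U=Z_0-Y$, we find that $\{\pi_{-1}F_N(Z_0\on Y)\}_N$ is pro-zero.
Choose $N'$ so that its transition map from $N'$ to $N$ vanishes. The pair $(b,g)$
comes from an element of $\pi_0$ of the target of (\ref{eq.pullback}), taken with
supports in $Y$ and at level $N'$. The obstruction to lifting this element lies in
$\pi_{-1}F_{N'}(Z_0\on Y)$, so it vanishes at level $N$.\qed

\begin{cor}\label{cor.lift}
Let $N'$ be as in Lemma~\ref{lem.pro}, and put $m_0=\prod_{p=c+1}^n(2^p-2^c)$. If
$\tilde\gamma\in H^0(\tilde\Dd_{N'})$ restricts to $\tilde\rho$, there is a positive
class $\xi\in K_0(Z_N\on Y)$ with $\ch_c(\xi)=m_0\tilde\gamma|_{Z_N}$.
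\end{cor}

\textbf{Proof:} Put
\begin{equation*}
b=\prod\nolimits_{p=c+1}^n(2^p-\psi^2)\Bigl(\sum a_i[\Oo_{Y_i}]\Bigr).
\end{equation*}
By Theorem~\ref{thm.Adams}, $\ch_c(b)=m_0\tilde\rho$ and $\ch_p(b)=0$ for $p\ne c$.
By \S\ref{sec.class}, $b$ is positive. Using (\ref{eq.hyper}), apply the lemma to the
element $g$ whose $c$-th component is $m_0\tilde\gamma$ and whose other components
are zero.\qed

\section{Flat ideals at a point}\label{sec.local}

In this section $A$ is Gorenstein. We begin by measuring the failure of flatness with
a single sheaf.

\begin{lem}\label{lem.approx}
Let $V=V_0\times_k\Spec A$ with $V_0$ regular, and let $\Phi\subseteq V$ be closed.
Let $M$ be a coherent sheaf on $V$ which receives a map $P\to M$ from a perfect
complex, and suppose that this map is an isomorphism off $\Phi$. Then there is a map
$M\to T$ with perfect cone, where $T$ is a coherent sheaf supported in $\Phi$.
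\end{lem}

\textbf{Proof:} Any coherent sheaf $C$ supported in $\Phi$ is a quotient of
$A\otimes_kC$ and a subsheaf of $\Hom_k(A,C)$. Both are coherent and supported in
$\Phi$. Both are flat, the second because $A$ is Gorenstein.

The cone of $P\to M$ has cohomology supported in $\Phi$. So it is represented by a
bounded below complex of injective quasi-coherent sheaves supported in $\Phi$, and the
map from $M$ to the cone is then a chain map. Truncate above, and pass to a
quasi-isomorphic coherent subcomplex containing the image of $M$. We get a chain map
$M\to C^\bullet$ with perfect cone, where $C^\bullet$ is a complex of coherent sheaves
supported in $\Phi$, lying in degrees $[a,b]$ with $a\le0\le b$.

If $a<0$, embed $C^a$ in a flat sheaf as above and push out. This does not change the
quasi-isomorphism type, and now $C^a$ is flat. The map from $M$ lands in the
subcomplex obtained by deleting $C^a$, and the cone remains perfect. So we may assume
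$a=0$.

If $b>0$, choose a flat sheaf as above mapping onto $C^b$, and add it to $C^{b-1}$. The
cone remains perfect, and now $H^b=0$. So we may replace $C^\bullet$ by
$\tau_{\le b-1}C^\bullet$. After finitely many steps $a=b=0$.\qed\bigskip

For the rest of the section let $\kappa\supseteq k$ be a field, let $e\ge2$, and put
\begin{equation*}
R=\kappa[[x_1,\dots,x_e]],\quad S=R\otimes_kA,\quad \fn=(x_1,\dots,x_e)S,\quad
G=K_0(S\on V(\fn)).
\end{equation*}
Write $\one=[S/\fn]$, so that $\ell(\one)=1$. A module of the form $M\otimes_kA$, with
$M$ an $R$-module, will be called {\em constant}. It is flat, and if it has finite
length its class lies in $\ZZ\one$. The next lemma says that large multiples of a
class can be represented, modulo constants, by modules of bounded size. It is proved
in the Appendix.

\begin{lem}\label{lem.bounded}
Let $\Gamma\subseteq G$ be a finitely generated subgroup. For all large $r$, every
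element of $\Gamma$ is congruent modulo $\ZZ\one$ to the class of a flat module $F$ of
finite length with $\ell(F)\le r$ and $\fn^rF=0$.
\end{lem}

\begin{lem}\label{lem.local}
Let $\fa\subseteq S$ be an ideal with $\dim S/\fa\le e-2$, the unit ideal being
allowed. Suppose that on the punctured spectrum $\fa$ is isomorphic to the restriction
of a perfect complex on $\Spec S$.
\begin{enumerate}
\item[i)] There is a flat ideal $\fa'\subseteq\fa$ such that $\fa/\fa'$ has finite
length.
\item[ii)] Suppose that $\fa$ is flat, and let $\theta,\xi\in G$ with $\ell(\xi)>0$.
Then for every sufficiently large $m$ one can choose $\fa'$ in i) so that
$[\fa/\fa']=\theta+m\xi$.
\end{enumerate}
\end{lem}

\textbf{Proof:} After a linear change of coordinates, the ideal $\fx=(x_3,\dots,x_e)S$
is comaximal with $\fa$ on the punctured spectrum.

\smallskip
{\em Step 1.} We show that there is an integer $r$ such that, for all large $h$, there
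are an exact sequence of finitely generated modules
\begin{equation}\label{eq.Q}
0\to T_h\to Q_h\to\fx^h/\fx^h\fa\to0,\qquad Q_h\text{ flat},\quad\fn^rT_h=0,
\end{equation}
and a map $\mu_h:\fx^h\to Q_h$ lifting the projection. It is essential that $r$ be
independent of $h$.

Given (\ref{eq.Q}), the composite $Q_h\to\fx^h/\fx^h\fa\to S/\fa$ is an isomorphism on
the punctured spectrum. If $\fa$ is flat, this map, viewed as a complex with $Q_h$ in
degree zero, has a class $\delta_h\in G$. We also show that the $\delta_h$ lie in a
finitely generated subgroup.

If $e=2$, then $\fx=0$ and we take $Q_h=0$. Otherwise let $\pi:V\to\Spec S$ be the
blow-up of $\fx$. Let $E$ be the exceptional divisor, $\Oo(1)=\Oo(-E)$, and
$\Phi=\pi^{-1}V(\fn)$. Put $M=\fa\Oo_V$.

Let $P$ be the perfect complex of the hypothesis. After tensoring $P$ with the perfect
ideal $(x_1^j,\dots,x_e^j)$ for large $j$, the given isomorphism extends to a map
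$P\to\fa$. Since $\fa$ and $\fx$ are comaximal off the closed point, the induced map
$L\pi^*P\to M$ is an isomorphism off $\Phi$. Take $M\to T$ as in
Lemma~\ref{lem.approx}, and choose $r$ with $\fn^rT=0$. Pushing out $M\subseteq\Oo_V$
along $M\to T$ gives an exact sequence
\begin{equation*}
0\to T\to Q\to\Oo_V/M\to0
\end{equation*}
and a map $\Oo_V\to Q$ lifting the projection. This map has the same cone as $M\to T$.
So $Q$ is perfect, and hence flat.

For large $h$ the twists by $\Oo(h)$ of all these sheaves have no higher direct
images, and $\pi_*\Oo(h)=\fx^h$, $\pi_*M(h)=\fx^h\fa$. Then $T_h=\pi_*T(h)$ and
$Q_h=\pi_*Q(h)$ give (\ref{eq.Q}) and $\mu_h$. The module $Q_h=R\pi_*Q(h)$ is flat
because it has finite Tor-dimension over $A$.

Suppose that $\fa$ is flat. The maps $Q_{h+1}\to Q_h$ induced by
$\Oo(1)\subseteq\Oo_V$ are compatible with the maps to $S/\fa$. Therefore
\begin{equation*}
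\delta_h-\delta_{h+1}=\bigl[R\pi_*\bigl((Q\otimes^L\Oo_E)(h)\bigr)\bigr],
\end{equation*}
where $Q\otimes^L\Oo_E$ is perfect and supported in $\Phi$. The Koszul complex on the
generating sections $x_3,\dots,x_e$ of $\Oo(1)$ is exact. So the $(e-2)$-nd difference
in $h$ of the right-hand side vanishes. Hence $e-1$ consecutive $\delta_h$ generate a
subgroup containing all of them.

\smallskip
{\em Step 2.} The map $\mu_h$ need not be onto. We make it onto by adding generators
to $\fx^h$. Fix $h\ge r$ large enough for Step 1. The ideal $R\cap\fn^r\fa$ has the
same zero set as $\fn^r\fa$, since $\fm_A$ is nilpotent. So we can choose
$u,v\in R\cap\fn^r\fa$ such that $u,v,x_3,\dots,x_e$ is a system of parameters of $R$.
Put
\begin{equation*}
\bar S=S/\bigl(\fx^h+(u,v)\bigr),\qquad\lambda=\ell(\bar S).
\end{equation*}
Every module killed by $\fn^r$ is an $\bar S$-module. For integers $i\ge g\ge1$
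consider the constant ideal
\begin{equation*}
\fb=(u^i,\ u^{g-1}v,\ u^{g-2}v^2,\ \dots,\ v^g)\subseteq\fn^r\fa .
\end{equation*}
Since $u,v$ is a regular sequence, $\fb\otimes_S\bar S$ is free of rank $g+1$ over
$\bar S$, and $S/\fb$ has a filtration with $i+\binom g2$ quotients isomorphic to
$S/(u,v)$. The sequence $u,v$ is also regular on $S/\fx^h$. So $S/\fb$ and $S/\fx^h$
are Tor-independent, and
\begin{equation*}
\fx^h\cap\fb=\fx^h\fb,\qquad
[S/(\fx^h+\fb)]=\lambda\Bigl(i+\tbinom g2\Bigr)\one .
\end{equation*}

Let $F$ be an $\bar S$-module, flat over $A$, such that $T_h\oplus F$ can be generated
by $g+1$ elements. Choose a surjection $\fb\to\fb\otimes\bar S\to T_h\oplus F$. It
vanishes on $\fx^h\fb$. So does $\mu_h$, because
\begin{equation*}
\mu_h(\fx^h\fb)\subseteq\fn^r\mu_h(\fx^h\fa)\subseteq\fn^rT_h=0 .
\end{equation*}
The two maps therefore combine to give
\begin{equation*}
\mu:\fx^h+\fb\longrightarrow Q_h\oplus F,
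\end{equation*}
and $\mu$ is surjective by (\ref{eq.Q}). Its source and target are flat, so
$\fa'=\ker\mu$ is flat.

The composite of $\mu$ with $Q_h\oplus F\to Q_h\to S/\fa$ is the natural map. Hence
$\fa'\subseteq\fa$, and the first map in the exact sequence
\begin{equation*}
0\to Q_h\oplus F\to S/\fa'\to S/(\fx^h+\fb)\to0
\end{equation*}
is compatible with the maps to $S/\fa$. It follows that $\fa/\fa'$ has finite length.
Taking $F=0$ and $g$ large proves i). If $\fa$ is flat, the same sequence gives
\begin{equation}\label{eq.class}
[\fa/\fa']=\delta_h+[F]+\lambda\Bigl(i+\tbinom g2\Bigr)\one .
\end{equation}

\smallskip
{\em Step 3.} To prove ii) we make the choices in the following order. Let $\Gamma$ be
the subgroup generated by $\theta$, $\xi$ and all the $\delta_h$. Increase $r$ until
Lemma~\ref{lem.bounded} holds for $\Gamma$. Then fix $h,u,v$ as in Step 2, and let $g$
be $r$ plus the number of generators of $T_h$. None of these choices depends on $m$.

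Given $m$, Lemma~\ref{lem.bounded} provides a flat module $F_1$ with $\ell(F_1)\le r$
and $\fn^rF_1=0$ such that
\begin{equation*}
\theta+m\xi-\delta_h-[F_1]=L\one
\end{equation*}
for some integer $L$. Applying $\ell$ gives $L\ge m+\ell(\theta-\delta_h)-r$. So for
large $m$ we can write $L=\lambda(i+\binom g2)+s$ with $i\ge g$ and $0\le s<\lambda$.
Let $F_2$ be a constant quotient of $\bar S$ with $\ell(F_2)=s$, and put
$F=F_1\oplus F_2$. The module $F_1$ needs at most $r$ generators, so $T_h\oplus F$ needs
at most $g+1$. Now (\ref{eq.class}) reads $[\fa/\fa']=\theta+m\xi$.\qed

\section{Flat subschemes with prescribed support}\label{sec.global}

Let $X$ be smooth and quasi-projective over $A$, of pure dimension. We shall make an
ideal flat one codimension at a time. A correction at a point adds positive length, so
its class cannot be zero. We arrange instead that the class be a multiple of one which
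extends over $X$. The following lemma supplies such classes in each codimension.

\begin{lem}\label{lem.cut}
Let $T\subseteq X$ be closed of pure codimension $e$, and suppose that $K_0(X\on T)$
contains a positive class $\xi$. Let $U'$ be an open set containing $X-T$ and the
generic points of $T$. Then there is a closed set $T'\subseteq T$ with
$X-T'\subseteq U'$, such that either $T'$ is empty, or $T'$ has pure codimension $e+1$
and $K_0(X\on T')$ contains a positive class.
\end{lem}

\textbf{Proof:} Choose a section $s$ of an ample line bundle $\mathcal L$ such that
$X_s$ lies in $U'$ and contains the generic points of $T$. Put $T'=T-X_s$, and let
$\xi'$ be the product of $\xi$ with the complex $s:\mathcal L^{-1}\to\Oo_X$.

Let $\zeta$ be a generic point of $T'$. On $\Spec\Oo_{X_0,\zeta}$, the class $\xi$ is
$\sum_\eta\ell(\xi_\eta)[\Oo_{\bar\eta}]$ plus a multiple of the class of the residue
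field. Here $\eta$ runs over the generic points of $T$ which specialize to $\zeta$.
The residue field contributes zero to $\xi'$, so
\begin{equation*}
\ell(\xi'_\zeta)=\sum\nolimits_\eta\ell(\xi_\eta)\,
\mathrm{length}\bigl(\Oo_{\bar\eta,\zeta}/s\bigr)>0 .\qed
\end{equation*}

\begin{lem}\label{lem.induct}
Suppose that $A$ is Gorenstein. Let $T\subseteq X$ be closed of pure codimension
$\ge2$, let $\xi\in K_0(X\on T)$ be positive, and put $U=X-T$. Let
$\fa\subseteq\Oo_X$ be an ideal whose zero set has codimension $\ge2$. Suppose that
$\fa|_U$ is flat and that its class in $K_0(U)$ lifts to $K_0(X)$. Then there is a flat
ideal $\fa'\subseteq\fa$ which agrees with $\fa$ on $U$.

If $\fa=\Oo_X$, then for every sufficiently large $m$ one can arrange that
$[\Oo_X/\fa']_\eta=m\xi_\eta$ at all generic points $\eta$ of $T$.
\end{lem}

\textbf{Proof:} We use induction on $\dim T$, the case of empty $T$ being trivial. By
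Theorem~\ref{thm.TT}(ii), $\fa|_U$ is the restriction of a perfect complex $P$ on $X$.

At a generic point $\eta$ of $T$, the completed local ring has the form $S$ of
\S\ref{sec.local}. Completion does not affect flatness, quotients of finite length, or
the group $G_\eta$. So Lemma~\ref{lem.local}(i) gives flat ideals
$\fa_{1,\eta}\subseteq\fa_\eta$ with quotients of finite length. Let $\fa_1$ consist
of the sections of $\fa$ whose germs at the points $\eta$ lie in these ideals. It is
a coherent ideal, it agrees with $\fa$ on $U$, and it has the chosen stalks. So it is
flat on an open set $U_1$ containing $U$ and all the $\eta$.

By Theorem~\ref{thm.TT}(i), there is a $\theta\in K_0(U_1\on T)$ with
\begin{equation*}
[\fa_1]=[P]+\theta\quad\text{in }K_0(U_1).
\end{equation*}
Take $m$ large enough for Lemma~\ref{lem.local}(ii) at each $\eta$. As before, we
obtain an ideal $\fa_2\subseteq\fa_1$ which agrees with $\fa$ on $U$, is flat at each
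$\eta$, and satisfies
\begin{equation*}
[\fa_1/\fa_2]_\eta=\theta_\eta+m\xi_\eta .
\end{equation*}
By Theorem~\ref{thm.TT}(iii) there is an open set $U_2\subseteq U_1$, still containing
$U$ and all the $\eta$, on which $\fa_2$ is flat and
$[\fa_1/\fa_2]=\theta+m\xi$ holds in $K_0(U_2\on T)$. Hence
\begin{equation*}
[\fa_2]=[P]-m\xi\quad\text{in }K_0(U_2),
\end{equation*}
and the right-hand side lifts to $K_0(X)$.

Choose $T'$ for $U_2$ as in Lemma~\ref{lem.cut}. The inductive hypothesis applies to
$\fa_2$ and $T'$. It gives a flat ideal $\fa'\subseteq\fa_2$ which agrees with $\fa_2$
off $T'$, and so on $U$ and at each $\eta$. If $\fa=\Oo_X$, we take $P=\fa_1=\Oo_X$
and $\theta=0$, and the last assertion follows.\qed

\begin{thm}\label{thm.eff}
Let $A$ be any Artinian local $k$-algebra with residue field $k$, and let $X$ be smooth
and quasi-projective over $A$. Let $Y\subseteq X$ be closed of pure codimension
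$c\ge1$, and let $\xi\in K_0(X\on Y)$ be positive. For every sufficiently large $m$
there is a flat closed subscheme $W\subseteq X$ with support $Y$ such that
$[\Oo_W]_\eta=m\xi_\eta$ at all generic points $\eta$ of $Y$.
\end{thm}

\textbf{Proof:} Suppose that $c\ge2$. The trivial extension $A'=A\oplus A^*$, with
$A^*$ of square zero, is Gorenstein, and the identity of $A$ factors as
$A\to A'\to A$. We may extend scalars to $A'$, solve the problem there, and restrict
back. So we may assume that $A$ is Gorenstein. Apply Lemma~\ref{lem.induct} with $T=Y$
and $\fa=\Oo_X$, and put $W=V(\fa')$. It is flat because $\fa'$ is. Its support lies in
$Y$, and contains each $\eta$ because $\xi$ is positive.

Suppose that $c=1$. The determinant of $\xi$, with its trivialization off $Y$, is a
Cartier divisor $D$ on $X$. Its closed fiber $D_0=\sum\ell(\xi_\eta)\bar\eta$ is
effective with support $Y$. A local equation of $D$ has the form $f(1+g)$, where $f$ is
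a regular function lifting an equation of $D_0$ and $g\in\fm_A\Oo_X[1/f]$. Since $g$
is nilpotent, the order of the pole of $(1+g)^m$ is bounded independently of $m$. So
$W=mD$ is effective for large $m$, and it is flat because its equation is a
non-zero-divisor on $X_0$. By Theorem~\ref{thm.TT}(i), the determinant identifies
$G_\eta$ with $\Oo_{X,\eta}[1/f]^\times/\Oo_{X,\eta}^\times$. Hence
$[\Oo_W]_\eta=m\xi_\eta$.\qed

\section{The deformation criterion}\label{sec.crit}

We return to the situation of \S\ref{sec.setup}.

\begin{thm}\label{thm.main}
For a formal operator $(\gamma_N)$ of type $\alpha$, the following are equivalent.
\begin{enumerate}
\item[i)] For every $N$ there are an integer $m>0$ and a flat closed subscheme
$W\subseteq Z_N$ with support $Y$ such that $[W]=m\gamma_N$.
\item[ii)] Every $\gamma_N$ is absolute.
\end{enumerate}
More precisely, for each $N$ there is an $N'\ge N$ with the following property. If
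$\gamma\in H^0(\Dd_{N'})$ is absolute and $m$ is a sufficiently large multiple of
$m_0=\prod_{p=c+1}^n(2^p-2^c)$, then $m\gamma|_{Z_N}$ is the class of a flat closed
subscheme of $Z_N$ with support $Y$, whose closed fiber has cycle $m\alpha$.
\end{thm}

\textbf{Proof:} If $[W]=m\gamma_N$, then $\ch_c(\Oo_W)/m$ lifts $\gamma_N$, and it
restricts to $\tilde\rho$ by \S\ref{sec.class}. So i) implies ii).

The converse follows from the last assertion. To prove that, take $N'$ as in
Lemma~\ref{lem.pro}, and let $\tilde\gamma$ be a lifting of $\gamma$ as in
Definition~\ref{dfn.abs}. Corollary~\ref{cor.lift} gives a positive class $\xi$ on
$Z_N$ with $\ch_c(\xi)=m_0\tilde\gamma|_{Z_N}$. For each large $m'$,
Theorem~\ref{thm.eff} gives a flat $W$ with support $Y$ and
$[\Oo_W]_\eta=m'\xi_\eta$. The sections $\ch_c(\Oo_W)$ and $m'm_0\tilde\gamma|_{Z_N}$
of $\tilde\Dd_N$ then have the same germs at the generic points of $Y$. So they are
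equal.\qed\bigskip

It remains to single out the operators which deform $Y$ itself. For reduced $Y$ there
is an intrinsic test, which makes no mention of foliations. When $Y$ is smooth it is
equivalent to almost multiplicativity, since both describe the classes of the
deformations of $Y$.

\begin{thm}\label{thm.one}
Suppose that all $a_i=1$, and give $Y$ its reduced structure. Then $W\mapsto[W]$ is a
bijection from the flat deformations of $Y$ in $Z_N$ onto the absolute sections
$\gamma\in H^0(\Dd_N)$ for which the submodule
\begin{equation*}
\Oo_{Z_N}\gamma\subseteq\Hh^c_Y(\Omega^c_{Z_N/A_N})
\end{equation*}
is flat. The inverse sends $\gamma$ to the subscheme defined by its annihilator.
\end{thm}

\textbf{Proof:} A flat deformation $W$ of $Y$ has no embedded points, and it is smooth
over $A_N$ at each generic point $\eta$. By (\ref{eq.symbol}) the annihilator of $[W]$
agrees with the ideal of $W$ at each $\eta$. Membership in either ideal can be tested
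at these points, so the ideals are equal. Thus $\Oo_{Z_N}[W]\cong\Oo_W$ is flat, and
$[W]$ determines $W$.

Conversely, suppose that $\gamma$ is absolute and that $\Oo_W:=\Oo_{Z_N}\gamma$ is
flat. The sheaf $\Hh^c_Y(\Omega^c_{Z_N/A_N})$ is flat by local triviality. So the
inclusion of $\Oo_W$ in it remains injective on the closed fiber, and the closed fiber
of $\Oo_W$ is $\Oo_{Z_0}\rho\cong\Oo_Y$. Thus $W$ is a flat deformation of $Y$.

To compare $\gamma$ with $[W]$, write the completed local ring at $\eta$ as
$B[[x_1,\dots,x_c]]$, where $B=\kappa(\eta)\otimes_kA_N$ and the $x_i$ define $W$. From
$x_i\gamma=0$ and $\partial\gamma=0$ we get $dx_i\wedge\gamma=0$. These relations force
\begin{equation*}
\gamma=u\,\frac{dx_1\wedge\dots\wedge dx_c}{x_1\cdots x_c},\qquad u\in B,\quad
u\equiv1\bmod(t).
\end{equation*}
Taking the coefficient of this symbol is a map of complexes from
$H^c_\eta(\Omega^\bullet_{Z_N/\QQ})$ to $\Omega^{\bullet-c}_{B/\QQ}$. Since $\gamma$ is
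absolute, $du=0$ in $\Omega^1_{B/\QQ}$. So the Euler derivation kills $u$, and $u=1$.
Hence $\gamma=[W]$.\qed

\section{Some consequences}\label{sec.cor}

Theorem~\ref{thm.main} produces deformations from the vanishing of linear
obstructions.

\begin{cor}\label{cor.vanish}
Suppose that $H^q_Y(Z_0,\Omega^i_{Z_0/k})=0$ whenever $q>c$ and $q+i\le2c$. Then for
every $N$ some closed subscheme of $Z_0$ with support $Y$, whose cycle is a multiple of
$\alpha$, has a flat deformation in $Z_N$. The hypothesis holds if $Y$ is a complete
curve and the formal completion of $Z_0$ along $Y$ carries no non-zero differential
form of degree $\ge2$.
\end{cor}

\textbf{Proof:} It suffices to lift $\tilde\rho$ to $H^0(\tilde\Dd_{N'})$. Write
$J=J_{N'}$. By (\ref{eq.hyper}) and the acyclicity of $J$, the obstruction lies in
\begin{equation*}
\HH^{2c+1}_Y(J^{\ge c})=\HH^{2c}_Y(J^{<c}).
\end{equation*}
Filter $J^j$ by the degree of forms from $A_{N'}$, and then by powers of $(t)$. The
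quotients are direct sums of sheaves $\Omega^i_{Z_0/k}$ with $i\le j$. So
$H^{2c-j}_Y(J^j)=0$ for $j<c$, and the obstruction vanishes. For a curve, only $q=n$
and $i\le n-2$ occur. By formal duality, the dual of $H^n_Y(\Omega^i_{Z_0/k})$ is the
space of $(n-i)$-forms on the completion.\qed\bigskip

In a constant family all the geometric operators can be listed.

\begin{cor}\label{cor.const}
Suppose that $Z_N=Z_0\times_k\Spec A_N$. A formal operator
$\rho+\sum_{I\ne0}t^I\gamma_I$ satisfies condition i) of Theorem~\ref{thm.main} if and
only if each $\gamma_I$ equals $\partial\beta_I$ for some $\beta_I$ in the image of
\begin{equation*}
H^c_Y\bigl(Z_0,\Omega^{c-1}_{Z_0/\QQ}\bigr)\longrightarrow
H^c_Y\bigl(Z_0,\Omega^{c-1}_{Z_0/k}\bigr).
\end{equation*}
If $Z_0$ is defined over a number field contained in $k$, for instance if
$Z_0=\mathbb P^n$, this map is onto for every $Y$.
\end{cor}

\textbf{Proof:} If $\tilde\beta_I$ lifts $\beta_I$, then
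$\tilde\rho+d(\sum t^I\tilde\beta_I)$ is a closed lifting of the operator. Conversely,
the Euler field is now globally defined, so any closed lifting over $A_N$ has the form
$\tilde\rho+d\tilde\beta$ with $\tilde\beta$ global. We take $\beta_I$ to be the image
of the coefficient of $t^I$ in $\tilde\beta$. Finally, a model of $Z_0$ over a number
field splits the map $\Omega^1_{Z_0/\QQ}\to\Omega^1_{Z_0/k}$.\qed\bigskip

We close with the two examples promised in \S\ref{sec.intro}. First let
$Z_0=\mathbb A^1$, $Y=\{0\}$ and
\begin{equation*}
\gamma=\frac{dx}x+t\,\partial\Bigl(\frac1x\Bigr).
\end{equation*}
This operator is absolute to every order. A flat subscheme with class $m\gamma_N$ is
defined by a monic polynomial of degree $m$, which must equal $x^m\exp(mt/x)$ modulo
$t^{N+1}$. That expression is a polynomial only if $m\ge N$. So $m$ cannot be chosen
independently of $N$ in Theorem~\ref{thm.main}.

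Next let $k=\CC$, and let $E$ be an elliptic curve with non-zero holomorphic form
$\omega$. Put $Z_0=E\times\mathbb A^2$, with coordinates $x,y$ on the second factor,
and $Y=E\times\{0\}$. In the constant family consider
\begin{equation*}
\gamma=[Y]+t\,\partial\Bigl(\frac\omega{xy}\Bigr).
\end{equation*}
The deformations of $Y$ are its translates, so $\gamma$ is not almost multiplicative.

\begin{cor}\label{cor.j}
If $j(E)$ is algebraic, then to every order a multiple of $\gamma$ is the class of a
flat family of subschemes with support $Y$. If $j(E)$ is transcendental, this fails
already to first order.
\end{cor}

\textbf{Proof:} The first assertion is a case of Corollary~\ref{cor.const}. For the
second, suppose that $\gamma_1$ is absolute. The proof of that corollary gives a
$\beta$ which lifts to absolute forms and satisfies
$\partial\beta=\partial(\omega/xy)$. Let $\omega\otimes f$ be the component of $\beta$
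in $H^0(\Omega^1_{E/\CC})\otimes H^2_0(\Oo_{\mathbb A^2})$. Since $\partial$ is
injective on $H^2_0(\Oo_{\mathbb A^2})$, we have $f=1/xy$. The coefficient of $1/xy$ in
the lifting of $\beta$ is then a section of $\Omega^1_{E/\QQ}$ which lifts $\omega$. So
the Kodaira--Spencer map
\begin{equation*}
H^0(\Omega^1_{E/\CC})\longrightarrow H^1(\Oo_E)\otimes\Omega^1_{\CC/\QQ}
\end{equation*}
vanishes. Hence $dj(E)=0$ in $\Omega^1_{\CC/\QQ}$, and $j(E)$ is algebraic.\qed

\appendix

\section{Rescaling local coordinates}\label{sec.app}

Here we prove Lemma~\ref{lem.bounded}, in the notation of \S\ref{sec.local}.

First, every class in $G$ is congruent modulo $\ZZ\one$ to that of a flat module of
finite length. Indeed, a perfect complex supported at the closed point is represented
by a bounded complex of modules of finite length. Each such module $F$ is a quotient of
the constant module $A\otimes_kF$. So the complex has a resolution by flat modules of
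finite length. We may truncate this resolution far to the left, because the last term
is then perfect and hence flat. Thus flat modules of finite length generate $G$. If $F$
is such a module, the kernel of $A\otimes_kF\to F$ is flat and represents $-[F]$ modulo
$\ZZ\one$. This proves the assertion.

Next write $G=\ZZ\one\oplus G^+$, with $G^+=\ker\ell$, and put $B=\kappa\otimes_kA$.
For $a\in\QQ^\times$ let $\sigma_a$ be the automorphism of $G$ induced by
$x_i\mapsto a^{-1}x_i$. It fixes $\one$, and it takes flat modules to flat modules with
the same value of $\ell$. Since $A\to k$ is split, Theorems~\ref{thm.TT}(iii)
and~\ref{thm.Go} identify $G^+$, compatibly with the $\sigma_a$, with the kernel of
\begin{equation*}
HC_{-1}(B[x]\on0)\longrightarrow HC_{-1}(\kappa[x]\on0).
\end{equation*}
These groups are computed by the \v Cech complex on $x_1,\dots,x_e$, and so they are
graded by the degree in $x$. The K\"unneth formula gives
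\begin{equation*}
HH_j(B[x]\on0)=\bigoplus\nolimits_i
HH_{j+e-i}(B)\otimes_\QQ H^e_0\bigl(\Omega^i_{\QQ[x]}\bigr).
\end{equation*}
The last factor lies in degrees $\le i-e$, and only terms with $i-e\le j$ occur. Since
$HC_{-1}$ is built from the groups $HH_j$ with $j\le-1$, it lies in negative degrees.
Therefore
\begin{equation*}
G^+=\bigoplus\nolimits_{w\ge1}G_w,
\end{equation*}
where $G_w$ is a $\QQ$-vector space on which $\sigma_a$ acts by $a^w$.

We may assume that $\Gamma\subseteq G^+$. By taking direct sums of modules we may also
assume that $\Gamma=\ZZ\delta$ is cyclic. Choose $M$ with
$\delta\in G_1\oplus\dots\oplus G_M$, and choose flat modules $F^\pm$ representing
$\pm\delta$ modulo $\ZZ\one$.

Consider the curve $p(a)=(a,a^2,\dots,a^M)$ in $\QQ^M$, and let $\Delta_b$ be the
difference operator with step $b\in\QQ$. The vector $(\Delta_b\Delta_1^{w-1}p)(0)$ is a
signed sum of $2^w$ points of the curve. Its first $w-1$ coordinates vanish, and its
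$w$-th coordinate is $w!\,b$. Solving successively for $w=1,\dots,M$, we see that every
vector in $\QQ^M$ is a signed sum of fewer than $2^{M+1}$ points of the curve. The
point $p(0)=0$ can be omitted from such a sum.

In particular, for each integer $q$ there are fewer than $2^{M+1}$ numbers
$a_j\in\QQ^\times$ and signs $\epsilon_j$ such that
\begin{equation*}
\sum\nolimits_j\epsilon_ja_j^w=q,\qquad w=1,\dots,M .
\end{equation*}
Then $F=\bigoplus_j\sigma_{a_j}F^{\epsilon_j}$ represents $q\delta$ modulo $\ZZ\one$.
The number $\ell(F)$ is bounded independently of $q$, and $F$ is killed by any power of
$\fn$ which kills $F^+$ and $F^-$. This proves the lemma.\qed

\end{document}
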